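\documentclass{article}
\usepackage{amsmath,amssymb}
\def\geqs{\geqslant}
\def\leqs{\leqslant}
\def\Qed{\rule{1ex}{1ex}}
\def\ra{\rightarrow}
\def\dist{\mathop{\rm dist}\nolimits}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\YY}{\mathcal{Y}}
\newenvironment{stmt}[1]{\par\medskip\textbf{#1.}\ \slshape}{\par\smallskip}
\newcommand{\Pf}{\textit{Proof}\/: }
\newcommand{\head}[1]{\par\vspace*{3ex}{\large\bf #1}\par\nopagebreak\smallskip}
\begin{document}
\centerline{\large On random sequences satisfying short linear recursions}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}
\vspace*{4ex}

\begin{quote}
{\bf Abstract.}  Draw $x_0,\ldots,x_n$ independently from a finitely
supported distribution on a field, and let $\Pi$ be the probability that
they satisfy a linear recursion of degree~$m$.  For every such distribution
on the integers we find an asymptotic formula for~$\Pi$, valid as
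$m\ra\infty$ with $n\geqs(3+\epsilon)m$.  For instance, the number of sign
sequences with a rational recursion of degree~$m$ is asymptotic to
$m^22^{m-1}$.  This gives the exact lower tail of the rank of a random
Hankel or Toeplitz matrix, for ranks up to $2/3-\epsilon$ times its order.
Over a field of $q$ elements, Elkies conjectured that $\Pi\sim q^{2m-n-1}$
whenever $n/m$ is bounded.  This fails for every nonuniform distribution.
We prove a corrected formula with two main terms.  For $q=2$ it holds for
every biased coin once $n/m$ exceeds an absolute constant, and for all
$n\geqs2m$ if the bias is small; it then locates the exact ratio $n/m$
at which the conjectured formula breaks down.
\end{quote}

\head{Introduction}

Let $k$ be a field, let $m,n$ be positive integers with $n\geqs2m$, and put
$L=n+1-m$.  Following Elkies~\cite{Elkies}, we write $H_m$ for the set of
$x=(x_0,\ldots,x_n)$ in $k^{n+1}$ that make the rows of the $(m+1)\times L$
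Hankel matrix
\begin{equation}
\bigl(x_{i+j}\bigr)_{0\leqs i\leqs m,\ 0\leqs j<L}
\label{hankel}
\end{equation}
linearly dependent.  A dependence is a linear recursion of degree~$m$
for~$x$.  Let $\mu$ be a distribution on~$k$ whose support is finite and has
at least two points.  Put $p=\max_a\mu(a)$, and call $a$ a \textsl{mode} if
$\mu(a)=p$.  We study the probability $\Pi$ that $x\in H_m$ when the $x_i$
are independent with distribution~$\mu$.  Elementary arguments give
\begin{equation}
p^{\,n-m}\ll\Pi\ll p^{\,n-2m}.
\label{trivial}
\end{equation}
The lower bound comes from a long run of one mode.  The upper bound
reflects the fact that $2m$ terms determine the recursion.

Over a field of $q$ elements, $\#H_m=q^{2m}$ by a theorem of
Daykin~\cite{Daykin}; see \cite{DG,GGR} for refinements.  Elkies computed
the Fourier transform of the characteristic function of~$H_m$, and deduced
that $\Pi\sim q^{2m-n-1}$ when $\mu$ is close enough to uniform in terms
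of~$n/m$.  He conjectured this formula for all bounded $n/m$, provided $\mu$
is not carried by a multiple of a proper subfield.\footnote{
  The real analogue is the problem of counting rationals near a Cantor set.
  There Bugeaud and Durand~\cite{BD} predicted a transition between a
  random and a structured regime, like the one in Thm.~2 below.  Results
  on the random regime include \cite{BHZ,CVY,HL,Yu}.}
In characteristic zero one expects instead that low rank has a simple
cause.  For square matrices with independent entries this principle was
established by Tikhomirov~\cite{Tikhomirov}, Jain, Sah and
Sawhney~\cite{JSS}, and Hu, Song and Wu~\cite{HSW}.  Their arguments rest on
the independence of the rows, which (\ref{hankel}) lacks.  We know of no
published determination of even the exponential rate of~$\Pi$ for random
signs when $n/m$ is bounded.

Our main result, Thm.~1, is an asymptotic formula for $\Pi$ when $k=\Q$,
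the distribution $\mu$ is supported on integers, and $n\geqs(3+\epsilon)m$.
It reads
$$
\Pi\sim C_\mu\,m^2p^L\qquad{\rm or}\qquad\Pi\sim C_\mu\,m\,p^L,
$$
according as $\mu$ is or is not uniform on its support, with explicit
constants~$C_\mu$.  In particular, the counterparts of Daykin's formula in
this range are
\begin{equation}
\#\bigl(H_m\cap\{\pm1\}^{n+1}\bigr)\sim\tfrac12\,m^22^m,\qquad
\#\bigl(H_m\cap\{0,1\}^{n+1}\bigr)\sim\tfrac38\,m^22^m.
\label{counts}
\end{equation}
The proof is arithmetic.  A recursion of degree~$s$ that is minimal for a
bounded integer sequence of length $(3+\epsilon)s$ has Mahler measure
$o(\sqrt s)$, and we show that only $e^{o(s)}$ integer polynomials have so
small a measure.  We then show that a recursion with nearly the greatest
possible number of solutions is close to a binomial.

Over a finite field, the lower bound in (\ref{trivial}) already contradicts
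Elkies's conjecture when $p>1/q$ and $n/m$ tends to a limit greater than
\begin{equation}
R^*=1+\frac{\log q}{\log qp}\,.
\label{Rstar}
\end{equation}
The question is whether long runs are the only obstruction.  Under a
condition on the mode that is automatic for $q=2$, Thm.~2 shows that they
are, provided $n/m$ is large or the bias is small.  If the mode is~$0$ the
result is
$$
\Pi\sim q^{2m-n-1}+(1-p)\,m\,p^{L}.
$$

Both theorems have a restricted range.  Thm.~1 does not reach the
singularity probability of a square matrix, which is the case $n=2m$, and
Thm.~2 does not treat strong biases when $n/m$ is small.  Throughout, $\mu$
is fixed, and error terms may depend on it.

\head{The core of a sequence}

\textbf{Two-sided sequences.}
Let $k[t]$ act on sequences $y=(y_i)_{i\in\Z}$ by $(ty)_i=y_{i+1}$.  If some
nonzero polynomial annihilates~$y$, the annihilator is generated by a
\textsl{minimal polynomial}~$Q$, whose degree we call the \textsl{order}
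of~$y$.  Since $t$ acts invertibly, $Q(0)\neq0$.  The zero sequence has
order~$0$, and the other constant sequences have order~$1$.

\begin{stmt}{Lemma 1}
i) If $\deg Q=s$ and $Q(0)\neq0$, then any $s$ consecutive terms are linear
coordinates on the space of solutions of $Qy=0$.

ii) Two sequences of orders $s,s'$ that agree in $s+s'$ consecutive places
are equal.
\end{stmt}

\Pf (i) The recursion can be solved in either direction.  (ii) Apply (i) to
the difference and the product of the two minimal polynomials.~~\Qed

\begin{stmt}{Lemma 2}
We have $x\in H_m$ if and only if some sequence $y$ of order $s\leqs m$
agrees with $x$ in $L+s$ consecutive places of $[0,n]$.  This $y$ is unique.
\end{stmt}

\Pf Suppose $\sum_{i=0}^m a_ix_{i+j}=0$ for $0\leqs j<L$, and let $a_u,a_v$
be the first and last nonzero coefficients.  Then $x_u,\ldots,x_{v+L-1}$
extends to a sequence annihilated by $\sum a_it^{i-u}$, which has order at
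most $v-u$.  Conversely, if $x$ agrees with $y$ on $[u,u+L+s)$, then
$u+s\leqs m$, and $t^u$ times the minimal polynomial of $y$ gives a
recursion for~$x$.  Finally, intervals of lengths $L+s$ and $L+s'$ in
$[0,n]$ share at least $L+s+s'-m>s+s'$ places, so uniqueness follows from
Lemma~1.~~\Qed

We call $y$ the \textsl{core} of~$x$.  Define
$$
\mu^\ell(y)=\prod_{i=0}^{\ell-1}\mu(y_i),\qquad
\pi_s(\ell)=\sum_{y\ \text{of order}\ s}\mu^\ell(y).
$$
For $\ell\geqs2s$ the sum has finitely many nonzero terms, by Lemma~1.

\begin{stmt}{Proposition 1}
We have
\begin{equation}
\Pi=\sum_{s=0}^m\Bigl((m-s+1)\,\pi_s(L+s)-(m-s)\,\pi_s(L+s+1)\Bigr).
\label{window}
\end{equation}
If the sums $\pi_s$ are restricted to a shift-invariant set $\YY$, the same
formula gives the probability that $x$ lies in $H_m$ and has its core
in~$\YY$.
\end{stmt}

\Pf For $y$ of order $s\leqs m$, count the intervals of length $L+s$ on
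which $x$ and $y$ agree, and subtract the number of those of length $L+s+1$.
Both numbers vanish unless $y$ is the core of~$x$.  If it is, any two of
these intervals meet, so all of them lie in one maximal interval of
agreement, and the difference is~$1$.  Sum over~$y$ and take
expectations.~~\Qed\,\Qed

\vspace*{1ex}

\textbf{Estimates for the weights.}
We shall use the next two lemmas over both kinds of field.

\begin{stmt}{Lemma 3}
Suppose that $[0,\ell)$ contains $J\geqs1$ disjoint blocks of length~$b$,
and that restriction to each block is injective on a set $\YY$ of sequences.
Then
$$
\sum_{y\in\YY}\mu^\ell(y)\leqs p^\ell\Bigl(\sum_a(\mu(a)/p)^J\Bigr)^b.
$$
\end{stmt}

\Pf Bound the factors outside the blocks by~$p$, and apply H\"older's
inequality to the $J$ blocks.  By injectivity, the sum over $y$ of the
$J$-th power of the weight of one block is at most
$(\sum_a\mu(a)^J)^b$.~~\Qed

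Let $c_s$ be the number of sequences of order~$s$ all of whose terms are
modes.  These sequences are periodic.

\begin{stmt}{Lemma 4}
i) If $y$ has finite order and some term of $y$ is not a mode, then
$\mu^\ell(y)=o(p^\ell)$ as $\ell\ra\infty$.

ii) Suppose that $m\ra\infty$ and that $\pi_s(L+s)\leqs C\theta^sp^L$ for
all $s\leqs m$, with $C$ and $\theta<1$ fixed.  Then
\begin{equation}
\Pi\sim(1-p)\Bigl(\sum_{s=0}^\infty c_sp^s\Bigr)\,m\,p^L,
\label{nonuniform}
\end{equation}
and the series converges.
\end{stmt}

\Pf (i) If $\mu^\ell(y)$ never vanishes, then $y_0,y_1,\ldots$ lie in a
finite set.  By Lemma~1 and the pigeonhole principle $y$ is periodic, so a
term that is not a mode recurs infinitely often.

(ii) By (i), $\pi_s(\ell)/p^\ell\ra c_s$ for each~$s$.  Divide
(\ref{window}) by $mp^L$ and use dominated convergence.  The limit is
positive because $c_0+c_1\geqs1$.~~\Qed

\head{Sequences of integers}

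\textbf{There are few recursions.}
In this section $k=\Q$.  We fix a set $D\subset\Z$ of $d\geqs2$ elements,
and a number $\epsilon$ with $0<\epsilon\leqs1$.  The Mahler measure of
$Q=a\prod(t-\alpha_j)$ is $M(Q)=|a|\prod\max(1,|\alpha_j|)$.  It is
multiplicative, and is at most the Euclidean norm $\|Q\|$ of the vector of
coefficients.

\begin{stmt}{Lemma 5}
Let $y$ have order $s\geqs1$ and primitive minimal polynomial $Q\in\Z[t]$.
If $\ell\geqs2s$ and $y_0,\ldots,y_{\ell-1}$ are integers in $[-B,B]$, then
$$
M(Q)^{\ell-2s+1}\leqs(B^2\ell)^{s/2}.
$$
\end{stmt}

\Pf The matrix $(y_{i+j})$ with $0\leqs i<s$ and $0\leqs j\leqs\ell-s$ has
rank~$s$ by Lemma~1.  Identify its kernel with a space of polynomials.  The
$t^jQ$ with $0\leqs j\leqs\ell-2s$ form a basis of this kernel.  By Gauss's
lemma they also form a basis of its lattice $\Lambda$ of integer points.
The distance from $t^jQ$ to the real span of the preceding basis vectors is
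$\|FQ\|$ for some monic~$F$, and so is at least $M(Q)$.  Hence $\Lambda$ has
covolume at least $M(Q)^{\ell-2s+1}$.

The integer points of a rational subspace and of its orthogonal complement
form lattices of equal covolume (see~\cite{Schmidt}).  Here the second
lattice contains the $s$ rows of our matrix, each of norm at most
$B\sqrt\ell$.  Hadamard's inequality completes the proof.~~\Qed

Dubickas and Konyagin~\cite{DK} bounded the number of integer polynomials of
degree~$s$ and Mahler measure at most $T\geqs2$ by $T^{(1+o(1))s}$.  We need
a bound that is subexponential in~$s$.  We obtain it from Bronshtein's
theorem (\cite{Bronshtein}; also \cite[Cor.~2.7.10]{VW}): the convex
functions on a fixed compact interval whose absolute value and Lipschitz
constant are at most~$1$ can be covered by $\exp O(\delta^{-1/2})$ balls of
radius~$\delta$ in the supremum norm.

\begin{stmt}{Lemma 6}
If $T=o(\sqrt s)$, then at most $e^{o(s)}$ polynomials $Q\in\Z[t]$ of
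degree~$s$ have $M(Q)\leqs T$.
\end{stmt}

\Pf For each root $\alpha_j$ of~$Q$, put $\beta_j=\bar\alpha_j$ if
$|\alpha_j|\leqs1$, and $\beta_j=1/\alpha_j$ otherwise.  On the unit circle
we have $|Q(z)|=M(Q)\prod|1-\beta_jz|$.  Assume $s\geqs2$, put $r=1-1/s$,
and let
$$
F_Q(z)=\prod_{j=1}^s(1-r\beta_jz).
$$
This real polynomial has constant term~$1$ and no zeros in the closed unit
disc.  For $|w|\leqs1$,
$$
|1-rw|^2-r^2|1-w|^2=(1-r)(1+r-2r\,{\rm Re}\,w)\geqs0.
$$
Since $r^{-s}\leqs4$, it follows that $|Q|\leqs4T|F_Q|$ on the circle.

The function $u(\theta)=\log|F_Q(e^{i\theta})|$ is periodic with mean zero,
and
$$
\int_0^{2\pi}|u''|\,d\theta
\leqs\sum_{j=1}^s\int_0^{2\pi}\frac{d\theta}{|1-r\beta_je^{i\theta}|^2}
\leqs\frac{2\pi s}{1-r^2}\leqs2\pi s^2.
$$
Thus $u$ and $u'$ are $O(s^2)$.  Separating the positive and negative parts
of~$u''$, we write $u$ on $[0,2\pi]$ as a difference of two convex functions
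with absolute value and Lipschitz constant $O(s^2)$.  Fix $\tau>0$.  By
Bronshtein's theorem our polynomials fall into $\exp O(s/\sqrt\tau)$
classes, in each of which the functions $u$ differ by at most~$\tau$.

Take one class, and let $F=F_{Q_0}$ for one member $Q_0$ of it.  For any
member $Q=\sum a_jz^j$, expand $Q/F=\sum b_jz^j$.  Parseval's identity gives
$\sum b_j^2\leqs16T^2e^{2\tau}$.  Moreover $b_j-a_j$ is a real number that
depends only on $a_0,\ldots,a_{j-1}$.  For $\lambda>0$ put
$$
\vartheta(\lambda)=\sup_{c\ {\rm real}}\ \sum_{a\in\Z}e^{-\lambda(a+c)^2}
\leqs1+2\sum_{j=0}^\infty e^{-\lambda(j+1/2)^2}.
$$
Sum $\exp(-\lambda\sum_{j\leqs s}b_j^2)$ over all integers
$a_s,a_{s-1},\ldots,a_0$, in that order.  The result is at most
$\vartheta(\lambda)^{s+1}$.  So the class has at most
$\exp(16\lambda T^2e^{2\tau})\,\vartheta(\lambda)^{s+1}$ members.

The logarithm of the total count, divided by~$s$, therefore has upper limit
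at most $O(\tau^{-1/2})+\log\vartheta(\lambda)$.  Let $\tau$ and $\lambda$
tend to infinity.~~\Qed

\begin{stmt}{Proposition 2}
The sequences $y$ of order~$s$ with $y_i\in D$ for
$0\leqs i<(3+\epsilon)s$ have among them at most $e^{o(s)}$ minimal
polynomials, up to scaling.
\end{stmt}

\Pf Lemma~5 with $\ell=\lceil(3+\epsilon)s\rceil$ gives
$M(Q)\ll s^{1/(2+2\epsilon)}$.  Apply Lemma~6.~~\Qed\,\Qed

\vspace*{1ex}

\textbf{Recursions with many solutions.}
Prop.~2 will suffice when $\mu$ is not uniform on its support.  In the
uniform case, cores of order comparable to $m$ contribute to the main term,
and we must identify the polynomials that have nearly $d^s$ solutions with
terms in~$D$.\footnote{
  Aaronson and Nguyen~\cite{AN} proved a result in the same spirit for
  orthogonal matrices that preserve an inverse polynomial fraction of the
  vertices of a cube.}
Norms and distances of random variables will be those of~$L^2$.

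\begin{stmt}{Lemma 7}
Fix a bounded real distribution of mean~$0$ and variance~$1$.  Let
$U',U_0,U_1,\ldots$ have this distribution, the $U_i$ being independent.
Let $Z=\sum b_iU_i$ be a finite sum with $\sum b_i^2\leqs1$.  As
$\|Z-U'\|\ra0$ we have $\min_{i,\pm}\|U'\pm U_i\|\ra0$, uniformly in the
other data.
\end{stmt}

\Pf The distribution is determined by its moments and is not Gaussian, so
its cumulant $\kappa_r$ is nonzero for some $r\geqs3$.  By Hoeffding's
inequality each moment of $Z$ is uniformly bounded.  Hence the first $r$
moments of $Z$ tend to those of~$U'$.  The $r$-th cumulant of $Z$ is
$\kappa_r\sum b_i^r$, so $\sum b_i^r\ra1$.  Since
$|\sum b_i^r|\leqs\max|b_i|^{r-2}$, we get $\max|b_i|\ra1$, and the claim
follows.~~\Qed

We also use Marton's inequality~\cite{Marton}: a random element of $D^s$
with entropy at least $s\log d-\Delta$ can be coupled with a uniform element
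so that their expected Hamming distance is at most $\sqrt{s\Delta/2}$.

\begin{stmt}{Proposition 3}
For each $\eta>0$ there is a $\delta>0$ with the following property for all
large~$s$.  Let $Q\in\Q[t]$ have degree~$s$, with $Q(0)\neq0$.  Suppose that
$Qy=0$ has at least $d^{(1-\delta)s}$ solutions with
$y_0,\ldots,y_{3s-1}\in D$.  Then there are $\sigma=\pm1$ and
$1\leqs a\leqs(1+\eta)s$ such that
$$
\deg\gcd(Q,t^a-\sigma)\geqs(1-\eta)s.
$$
\end{stmt}

\Pf It is enough to consider a sequence of polynomials with $s\ra\infty$ for
which the set $S$ of such solutions has size $d^{s-o(s)}$, and to prove the
conclusion with $\eta=o(1)$.

Choose $Y\in S$ and $h\in\{0,\ldots,s-1\}$ uniformly and independently, and
put $X_i=Y_{h+i}$ for $0\leqs i<2s$.  Given~$h$, either half of the vector
$X$ determines~$Y$.  So each half has entropy at least $\log\#S$.  Marton's
inequality provides variables $V_0,\ldots,V_{2s-1}$, with each half uniform
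on~$D^s$, such that
\begin{equation}
\sum_{i<2s}\Pr(X_i\neq V_i)=o(s).
\label{coupling}
\end{equation}
Let $U_i$ be $V_i$ normalized to have mean~$0$ and variance~$1$.  Each half
of $(U_i)$ is an orthonormal system.

Let $A$ be the span of $1$ and the~$X_i$.  The recursion gives
$\dim A\leqs s+1$, and (\ref{coupling}) gives
$\sum_{i<2s}\dist(U_i,A)^2=o(s)$.  Let $W$ be the span of
$U_0,\ldots,U_{s-1}$.  In the Hilbert--Schmidt norm, the orthogonal
projections onto these spaces satisfy
$$
\|P_A-P_W\|_{\rm HS}^2=\dim A-s+2\sum_{i<s}\dist(U_i,A)^2=o(s).
$$
Since the second half is orthonormal too,
$$
\sum_{j\geqs s}\dist(U_j,W)^2
\leqs2\sum_{j\geqs s}\dist(U_j,A)^2+2\|P_A-P_W\|_{\rm HS}^2=o(s).
$$
Apply Lemma~7 with $U'=U_j$ and $Z=P_WU_j$.  For all but $o(s)$ indices
$j\geqs s$ it yields $i=i(j)<s$ and a sign $\sigma$ with
$\|U_j-\sigma U_i\|=o(1)$, uniformly in~$j$.  By orthogonality the map
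$j\mapsto i(j)$ is injective.  After discarding $o(s)$ further indices, we
may thus assume by (\ref{coupling}) that $\Pr(X_j\neq V_j)$ and
$\Pr(X_i\neq V_i)$ are both $o(1)$.

Take the least remaining~$j$, and put $a=j-i$.  Then
$1\leqs a\leqs s+o(s)$.  The variable $U_j-\sigma U_i$ takes its values in a
fixed finite set, so it vanishes with probability $1-o(1)$.  Hence
$X_j-\sigma X_i$ equals a certain constant with probability $1-o(1)$.

Now $X_j-\sigma X_i$ is the term of index $h+i$ in $Y'=(t^a-\sigma)Y$.  So
on average only $o(s)$ of $Y'_i,\ldots,Y'_{i+s-1}$ differ from that
constant.  These terms lie in $D-\sigma D$, and therefore have joint
entropy~$o(s)$.  They determine~$Y'$, because $QY'=0$.  It follows that $Y'$
takes some value with probability $e^{-o(s)}$.  Thus $d^{s-o(s)}$ members of
$S$ lie in one coset of the space annihilated by $G=\gcd(Q,t^a-\sigma)$.  By
Lemma~1 a coset contains at most $d^{\deg G}$ members of~$S$, so
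$\deg G\geqs s-o(s)$.~~\Qed\,\Qed

\vspace*{1ex}

\textbf{Counting the sequences of a given order.}
For a sequence $y$ and a given $a\geqs1$, put
$y^*=\sum_{0\leqs i<a}y_it^{a-1-i}$.  If $(t^a-\sigma)y=0$ then
$(ty)^*=ty^*-y_0(t^a-\sigma)$.  So $y\mapsto y^*$ identifies the module of
such sequences with $\Q[t]/(t^a-\sigma)$.  In particular, for these
sequences and any factorization $t^a-\sigma=GK$,
\begin{equation}
Gy=0\iff K\mid y^*.
\label{star}
\end{equation}
We bound the probability of such a divisibility by the method of
Hal\'asz~\cite{Halasz}.  Put
$$
\iota(J)=\int_0^1\Bigl|\frac1d\sum_{b\in D}e^{2\pi ib\theta}\Bigr|^J d\theta.
$$
This decreases to $0$ as $J\ra\infty$.

\begin{stmt}{Lemma 8}
Let $K\in\Z[t]$ be monic of degree~$g$, with $1\leqs g\leqs a$ and
$K(0)=\pm1$.  If $(y_0,\ldots,y_{a-1})$ is uniform on~$D^a$, then $y^*$ lies
in any given class modulo~$K$ with probability at most
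$\min\bigl(d^{-g},\iota(\lfloor a/g\rfloor)^g\bigr)$.
\end{stmt}

\Pf For the first bound, fix all but the $g$ lowest coefficients of~$y^*$.
For the second, take $J=\lfloor a/g\rfloor$ disjoint blocks of $g$
consecutive coefficients.  Multiplication by $t$ is an automorphism of
$\Z[t]/(K)\cong\Z^g$.  So the Fourier transform of the contribution of any
block is that of the lowest block, say~$\phi$, composed with an automorphism
of the dual torus.  By Fourier inversion and H\"older's inequality, the
probability is at most $\int|\phi|^J=\iota(J)^g$.~~\Qed

Define
\begin{equation}
\gamma=\begin{cases}
2&\text{if $D=-D$,}\\
1+1/d&\text{if $D=c-D$ for some $c\neq0$,}\\
1&\text{otherwise.}
\end{cases}
\label{gamma}
\end{equation}

\begin{stmt}{Proposition 4}
As $s\ra\infty$, uniformly for $\ell\geqs(3+\epsilon)s$, the number of
sequences of order~$s$ with $y_0,\ldots,y_{\ell-1}\in D$ is
$(\gamma+o(1))\,d^s$.
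\end{stmt}

\Pf Call a sign $\sigma$ \textsl{admissible} if $\sigma D+b_\sigma=D$ for
some number~$b_\sigma$, which is then unique.  Let $f_\sigma\in\{0,1\}$ be
the order of the constant sequence~$b_\sigma$.  Then
$\gamma=\sum d^{-f_\sigma}$, summed over the admissible signs.

\textit{Lower bound.}
For admissible $\sigma$, put $a=s-f_\sigma$.  Extend each element of $D^a$
to a sequence in~$D$ by the rule $y_{i+a}=\sigma y_i+b_\sigma$.  Then
$y'=y-b_\sigma/2$ is annihilated by $t^a-\sigma$.  This is its minimal
polynomial unless $(y')^*$ is divisible by a cyclotomic polynomial.  Sum the
bound of Lemma~8 over the cyclotomic polynomials, of which there are at most
$e^{o(g)}$ of degree~$g$.  By dominated convergence the exceptions have
proportion~$o(1)$.  So for almost all choices, $y$ has minimal polynomial
$(t^a-\sigma)(t-1)^{f_\sigma}$, of degree~$s$.  For $s>2$ the two signs give
different polynomials.  We have found $(\gamma-o(1))d^s$ sequences.

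\textit{Upper bound.}
Fix a small $\eta\leqs1/6$.  By Prop.~2, the minimal polynomials that fail
the hypothesis of Prop.~3 account for at most
$e^{o(s)}d^{(1-\delta)s}=o(d^s)$ sequences.  For each remaining~$y$, with
minimal polynomial~$Q$, choose $a$ and $\sigma$ by Prop.~3.  Let $G$ be the
monic greatest common divisor of $Q$ and $t^a-\sigma$, and put
$$
K=(t^a-\sigma)/G,\qquad z=(t^a-\sigma)y.
$$
The minimal polynomial of $z$ is $Q/G$.  Let $f$ be its degree, and let
$g=\deg K$.  Then
$$
a=s-f+g,\qquad f\leqs\eta s,\qquad g\leqs2\eta s,\qquad|a-s|\leqs\eta s.
$$
So $[0,a)$ contains at least $1/(4\eta)$ disjoint blocks of length~$g$ if
$g>0$, and as many of length~$2f$ if $f>0$.

The data $(\sigma,K,z)$ determine $a$, $G$ and~$Q$.  Given these data, $y$
is determined by $y_0,\ldots,y_{a-1}$, and we bound the number of choices in
two ways.  First, the difference of two choices is annihilated by~$G$.  By
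(\ref{star}), $y^*$ therefore lies in a fixed class modulo~$K$.  By Lemma~8
there are at most $d^a\iota^g$ choices, where $\iota=\iota(1/(4\eta))$.
Second, let $w$ be the number of $i\in[0,a)$ with $\sigma D+z_i\neq D$.
Since $2a\leqs\ell$, we have $\sigma y_i+z_i=y_{i+a}\in D$, which excludes a
value of $y_i$ for each of these~$i$.  So there are at most $d^a\zeta^w$
choices, where $\zeta=1-1/d$.  The geometric mean of the two bounds is
\begin{equation}
d^s\cdot\bigl(d\sqrt\iota\,\bigr)^g\cdot d^{-f}\zeta^{w/2}.
\label{threefactors}
\end{equation}

We sum the last factor over~$z$, with $\sigma$ and $K$ fixed.  If $w=0$,
then $\sigma$ is admissible and $z$ agrees with $b_\sigma$ in $a\geqs f+1$
consecutive places.  Hence $z$ is the constant~$b_\sigma$, and contributes
$d^{-f_\sigma}$.

We claim that the $z$ with $w>0$ contribute $o(1)$, uniformly in~$K$.  If
$\sigma$ is admissible, $z$ differs from $b_\sigma$ in exactly $w$ places of
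$[0,a)$, and by Lemma~1 cannot agree with it in $f+1$ consecutive places.
If $\sigma$ is not admissible, then $w=a$, and we set $b_\sigma=0$.  In both
cases $(f+1)(w+1)>a$, so $f+w\geqs\sqrt{s/2}-1$.

For $f>0$, some block of length $2f$ in $[0,a)$ contains at most $4\eta w$
terms $z_i\neq b_\sigma$.  These terms lie in $D-\sigma D$, and the block
determines~$z$.  So for any $\xi\in(0,1]$, the number of $z$ with given $f$
and $w$ is at most
$$
2s\sum_{j\leqs4\eta w}\binom{2f}{j}d^{2j}
\leqs2s\,\xi^{-4\eta w}(1+\xi d^2)^{2f}.
$$
This also holds for $f=0$.  Choose $\xi$, depending only on~$d$, so that
$(1+\xi d^2)^2\leqs\sqrt d$.  We may assume $\eta$ so small that
$\xi^{-4\eta}\leqs\zeta^{-1/4}$.  The contribution is then at most
$$
2s\sum_{f+w\geqs\sqrt{s/2}-1}d^{-f/2}\zeta^{w/4}=o(1),
$$
which proves the claim.

It remains to sum over~$K$.  It is an integer polynomial with $M(K)=1$, so
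by Lemma~6 there are at most $C^g$ possibilities of degree~$g$, with $C$
absolute.  The sum of (\ref{threefactors}) is thus at most
$(\gamma+o(1))\,d^s\sum_{g\geqs0}(Cd\sqrt\iota\,)^g$.  The last series tends
to $1$ as $\eta\ra0$.~~\Qed\,\Qed

We now assemble these estimates.

\begin{stmt}{Theorem 1}
Let $\mu$ be a distribution on~$\Z$ with finite support $D$ of at least two
elements, and let $\epsilon>0$.  The following formulas hold as
$m\ra\infty$, uniformly for $n\geqs(3+\epsilon)m$.

i) If $\mu$ is uniform on~$D$, then, with $\gamma$ as in (\ref{gamma}),
$$
\Pi\sim\frac\gamma2\,(1-p)\,m^2\,p^{\,n+1-m}.
$$

ii) Otherwise,
$$
\Pi\sim(1-p)\Bigl(\sum_{s=0}^\infty c_sp^s\Bigr)\,m\,p^{\,n+1-m}.
$$
The series converges.  When the mode is unique, its sum is $1$ if the mode
is~$0$, and $p$ if not.
\end{stmt}

\Pf We may assume $\epsilon\leqs1$.  For every $s\leqs m$ we have
$L+s\geqs(3+\epsilon)s$.

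(i) Here $p=1/d$.  By Prop.~4, $\pi_s(L+s)/p^L$ and $\pi_s(L+s+1)/p^{L+1}$
tend to $\gamma$ as $s\ra\infty$, uniformly in~$L$.  For each fixed $s$ they
are bounded.  Substitute in (\ref{window}).

(ii) Apply Lemma~3, with $J=2$ and $b=s$, to the solutions of each of the
polynomials in Prop.~2.  This gives
$$
\pi_s(L+s)\leqs e^{o(s)}\,p^L\Bigl(\frac1p\sum_a\mu(a)^2\Bigr)^s.
$$
Since $\mu$ is not uniform on~$D$, we have $\sum\mu(a)^2<p$, and Lemma~4
applies.~~\Qed\,\Qed

The counts (\ref{counts}) are the cases $\gamma=2$ and $\gamma=3/2$
of~(i).  For random signs, the cores with minimal polynomial $t^s\pm1$
supply the whole main term.  Thus, conditionally on $x\in H_m$, two rows of
(\ref{hankel}) are equal or opposite with probability tending to~$1$.

\begin{stmt}{Corollary}
Let a square Hankel or Toeplitz matrix of order~$h$ have its $2h-1$ defining
entries drawn independently from~$\mu$.  If $m\ra\infty$ and
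$m\leqs(2/3-\epsilon)h$, the probability that its rank is at most~$m$ is
given by Thm.~1 with $n=2h-2$.  For random signs it is
$(1+o(1))\,m^2\,2^{m-2h}$.
\end{stmt}

\Pf Reversing the columns turns a Toeplitz matrix into a Hankel matrix.  The
rank of a singular square Hankel matrix is the least degree of a recursion
for its entries \cite[Corollary to Prop.~1]{Elkies}.  So the rank is at most
$m$ exactly when $x\in H_m$.~~\Qed

\head{Sequences over a finite field}

\textbf{Balanced and unbalanced words.}
From now on $k$ has $q$ elements, $\mu$ is not the uniform distribution
on~$k$, and $N=n+1$.  Put $\rho=qp-1>0$.  Then $|q\mu(a)-1|\leqs q\rho$ for
all~$a$.

For a complex function $F$ on~$k^\ell$, let $\E F$ be its uniform average.
Let $\|F\|$ be the sum of the absolute values of its coefficients in the
basis of additive characters.  This norm is submultiplicative and
dominates~$|F|$.  For a function of one coordinate it is at most $q\max|F|$.

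Let $H_s^\ell$ be the set of words of length $\ell\geqs2s$ with a recursion
of degree~$s$.  It has $q^{2s}$ elements.  By
\cite[Thm.~1 and Lemma~7]{Elkies}, the sum of any nontrivial character over
it has absolute value at most $q^se^{o(\ell)}$, uniformly in~$s$.  Therefore
\begin{equation}
\Bigl|\sum_{x\in H_s^\ell}F(x)-q^{2s}\,\E F\Bigr|\leqs q^se^{o(\ell)}\|F\|.
\label{fourier}
\end{equation}
Elkies applied this with $F$ the density of the product measure.  To go
further we apply it to polynomials of low degree in the frequencies of the
letters.  Call a word \textsl{$\beta$-balanced}\/ if each letter has
frequency within $\beta$ of~$1/q$.

\begin{stmt}{Lemma 9}
For $\beta\in(0,1)$ and $\delta>0$ there is an $R=R(q,\beta,\delta)$ such
that, if $s\ra\infty$ and $\ell\geqs Rs$, at most
$q^{(1+\delta)s}e^{o(\ell)}$ words in $H_s^\ell$ fail to be
$\beta$-balanced.
\end{stmt}

\Pf Define $\alpha>0$ by $\beta^{-2\alpha}=q^\delta$, and put
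$j=\lceil\alpha s\rceil$.  Let $\phi(x)$ be the frequency of a given letter
in~$x$, minus~$1/q$.  Then $\|\phi\|\leqs1$.  Under the uniform distribution
$\phi$ is an average of $\ell$ independent variables in $[-1,1]$ with mean
zero, so $\E\phi^{2j}\leqs(2j/\ell)^j$.  If
$R\geqs\max(2,4\alpha q^{1/\alpha})$, this is at most $q^{-s}$ for
large~$s$.  By (\ref{fourier}), the sum of $\phi^{2j}$ over $H_s^\ell$ is
then at most $q^se^{o(\ell)}$.  Each word with $|\phi|>\beta$ contributes at
least $\beta^{2j}\geqs\beta^2q^{-\delta s}$.  Sum over the $q$
letters.~~\Qed

\begin{stmt}{Lemma 10}
For $\lambda>0$ there are $\beta\in(0,1/4]$ and~$R$, depending only on $q$
and~$\lambda$, with the following property.  If $m\ra\infty$ with
$N\geqs Rm$ and $\rho N\leqs\lambda m$, then
$$
\Pr(x\in H_m\ \text{and $x$ is $\beta$-balanced})\sim q^{2m-N}.
$$
\end{stmt}

\Pf Since $\mu$ is fixed, $N=O(m)$.  Taking $R\geqs2q\lambda$ ensures
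$q\rho\leqs1/2$.  Let $\psi$ be $\log q\mu$ minus its average over~$k$, so
that $|\psi|\leqs4q\rho$.  Put $S(x)=\sum\psi(x_i)$.  The probability of $x$
is $q^{-N}e^{S(x)}/\E e^S$, and $\E e^S\geqs1$.

With $A=4q^2\lambda$ we have $\|S\|\leqs Am$, while $|S(x)|\leqs\beta Am$
for $\beta$-balanced~$x$.  Let
$$
F=\sum_{j=0}^JS^j/j!,\qquad J=\lceil10\beta Am\rceil.
$$
On balanced words, $|F-e^S|\leqs\sum_{j>J}(e/10)^j=o(1)$.  Also
$\|F\|\leqs\beta^{-J}e^{\beta Am}$.  Fix $\beta$ so small that this is
$O(q^{m/4})$.  Take $R$ large enough for Lemma~9 with $\delta=1/4$.  Then the
sum of $|F|$ over the unbalanced words of $H_m$ is at most $q^{3m/2+o(m)}$.
Together with (\ref{fourier}) this gives
$$
\sum_{x\in H_m,\ x\ {\rm balanced}}e^{S(x)}=q^{2m}\bigl(\E F+o(1)\bigr).
$$
By Hoeffding's inequality, the unbalanced words form a proportion at most
$2qe^{-2\beta^2N}$ of~$k^N$.  Everywhere $|F-e^S|\leqs2e^{Am}$.  So
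$\E F=\E e^S+o(1)$ provided $R\geqs A/\beta^2$.  Divide by
$q^N\E e^S$.~~\Qed

\vspace*{1ex}

\textbf{The two-term formula.}
We assume that $\mu$ has a unique mode~$a_0$, and that for some
$\eta\in(0,1]$,
\begin{equation}
\mu(a)\leqs p-\eta\,(p-1/q)\qquad(a\neq a_0).
\label{gap}
\end{equation}
This holds with $\eta=1$ whenever only one letter has probability above
$1/q$, and so for every biased coin.  Let $\nu=0$ if $a_0=0$, and $\nu=1$
otherwise.

\begin{stmt}{Theorem 2}
There are positive $R_0$ and~$\rho_0$, depending only on $q$ and~$\eta$,
such that for every $\mu$ satisfying (\ref{gap}),
\begin{equation}
\Pi\sim q^{2m-n-1}+(1-p)\,m\,p^{\,n+1-m+\nu}
\label{twoterm}
\end{equation}
as $m\ra\infty$, uniformly for $n+1\geqs R_0m$.  If $qp-1\leqs\rho_0$, this
holds uniformly for all $n\geqs2m$.
\end{stmt}

\Pf Put $c=\eta/q$.  By (\ref{gap}), $\mu(a)\leqs pe^{-c\rho}$ for
$a\neq a_0$.  Set
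$$
\lambda_0=\frac{\log q}{2q^2},\qquad\lambda_1=\frac{4\log4q}c.
$$
We shall choose $R_0\geqs8$.  Passing to subsequences, we may treat three
cases separately.

\textit{Case 1: $\rho N\leqs\lambda_0m$.}
Here we use Elkies's argument.  The function $F(x)=\prod q\mu(x_i)$ has
$\E F=1$ and $\|F\|\leqs(1+q^2\rho)^N\leqs q^{m/2}$.  Since $N=O(m)$,
(\ref{fourier}) gives $\Pi\sim q^{2m-N}$.  The second term of
(\ref{twoterm}) is negligible, because
$p^L=q^{-L}(1+\rho)^L\leqs q^{3m/2-N}$.

This case needs only $n\geqs2m$.  So the last assertion of the theorem will
follow from the first, with $\rho_0=\lambda_0/R_0$.  From now on assume
$N\geqs R_0m$.

Before the other cases we show that, for some $\theta<1$ depending on~$p$,
\begin{equation}
\pi_s(\ell)\leqs\theta^sp^{\ell-s}\qquad
\text{if $\ell\geqs8s$ and $\rho\ell\geqs\lambda_1s$.}
\label{long}
\end{equation}
This is clear for $s=0$.  Otherwise use Lemma~3 with $b=2s$ and
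$J=\lfloor\ell/2s\rfloor$.  We have $J-1\geqs\ell/4s$, so
$$
\sum_a(\mu(a)/p)^J\leqs1+\frac{1-p}p\,e^{-c\rho(J-1)}
\leqs1+\frac{1-p}{4pq}\leqs1+\frac{1-p}4.
$$
Thus (\ref{long}) holds with $\theta=p\,(1+(1-p)/4)^2\leqs e^{-(1-p)/2}$.

\textit{Case 2: $\rho L\geqs\lambda_1m$.}
Now (\ref{long}) applies with $\ell=L+s$ for every $s\leqs m$.  By Lemma~4,
$\Pi\sim(1-p)mp^{L+\nu}$.  Since $\log(1+\rho)\geqs\rho/q$ and
$\lambda_1\geqs q\log q$, we have
$q^{2m-N}=q^m(1+\rho)^{-L}p^L\leqs p^L$.  So the first term of
(\ref{twoterm}) is negligible.

\textit{Case 3: $\rho N>\lambda_0m$ and $\rho L<\lambda_1m$.}
Since $N\leqs2L$, we have
$$
\rho L>\lambda_0m/2,\qquad\rho N<2\lambda_1m,\qquad\rho<2\lambda_1/R_0.
$$
Take $\beta$ from Lemma~10 with $\lambda=2\lambda_1$.  If $R_0$ is large,
the $\beta$-balanced words contribute $(1+o(1))q^{2m-N}$ to~$\Pi$.  We also
require $R_0\geqs2/\beta$.  Then passing from $x$ to any $L$ or more
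consecutive terms changes each frequency by at most~$\beta/2$.  In
particular, the words whose core is the constant $a_0$ are unbalanced.  By
Prop.~1 they contribute $(1+o(1))(1-p)mp^{L+\nu}$.

Let $\pi'_s(\ell)$ be the part of $\pi_s(\ell)$ that comes from
sequences~$y$, other than the constant~$a_0$, for which
$(y_0,\ldots,y_{\ell-1})$ is not $\beta/2$-balanced.  The remaining words of
$H_m$ have probability at most $(m+1)\sum_{s\leqs m}\pi'_s(L+s)$.  We must
show that this sum is $o(p^L)$.  Each fixed term is $o(p^L)$ by Lemma~4(i).
So by (\ref{long}) and dominated convergence, it suffices to treat those $s$
for which $\ell=L+s$ satisfies $\rho\ell<\lambda_1s$.  For these,
$$
s>\lambda_0m/2\lambda_1,\qquad\ell=O(s),\qquad\ell\geqs R_0s,\qquad
\rho\ell>\lambda_0s/2.
$$

Choose $\omega>0$, depending only on~$q$, so that at most $q^{s/2}$ words of
length~$2s$ have $4\omega s$ or fewer letters other than~$a_0$.  Suppose
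that at most $\omega\ell$ of $y_0,\ldots,y_{\ell-1}$ differ from~$a_0$.
There are at least $\ell/4s$ disjoint blocks of length~$2s$, so one of them
is such a word, and it determines~$y$.  The total weight of these $y$ is
therefore at most
\begin{equation}
\ell\,q^{s/2}p^\ell=\ell\,p^L\bigl((1+\rho)/\sqrt q\,\bigr)^s.
\label{sparse}
\end{equation}
Every other $y$ has
$\mu^\ell(y)\leqs p^\ell e^{-c\rho\omega\ell}\leqs p^\ell e^{-c\omega\lambda_0s/2}$.
Define $\delta$ by $q^\delta=e^{c\omega\lambda_0/4}$, and take $R_0$ large
enough for Lemma~9 with parameters $\beta/2$ and~$\delta$.  These $y$ then
contribute to $\pi'_s(\ell)$ at most
\begin{equation}
q^{(1+\delta)s}e^{o(s)}\,p^\ell e^{-c\omega\lambda_0s/2}
=e^{o(s)}\,p^L\bigl((1+\rho)\,q^{-\delta}\bigr)^s.
\label{dense}
\end{equation}
Finally, take $R_0$ so large that
$1+2\lambda_1/R_0<\min(\sqrt q,q^\delta)$.  Then (\ref{sparse}) and
(\ref{dense}) are exponentially smaller than $p^L$ as $s$ grows, and their
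sum over the $s$ in question is $o(p^L)$.  All our conditions on $R_0$
involve only $q$ and~$\eta$.~~\Qed\,\Qed

The ratio of the second term of (\ref{twoterm}) to the first is a constant
times $m\,(qp)^Lq^{-m}$.  This gives:

\begin{stmt}{Corollary}
Suppose that $\mu$ satisfies (\ref{gap}) and $qp-1\leqs\rho_0$.  Let
$m\ra\infty$ with $n\geqs2m$.  Then $\Pi\sim q^{2m-n-1}$ if and only if
$m\,(qp)^{n-m}=o(q^m)$.  In particular, if $n/m\ra R$, Elkies's formula
holds for $R<R^*$ and fails for $R>R^*$, with $R^*$ as in (\ref{Rstar}).
\end{stmt}

For comparison, when $q=2$ the estimate in \cite[Thm.~2]{Elkies} gives that
formula for $R<R^*-1$.

\head{Open questions}

\textbf{Down to the square case?}
Does Thm.~1 hold for all $n\geqs2m$?  If so, a Hankel or Toeplitz matrix of
order~$h$ with random signs is singular with probability
$(1+o(1))h^22^{-h-1}$.  Our method stops at $n/m=3$ for a definite reason.
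At that ratio Lemma~5 allows Mahler measures of order~$\sqrt s$, and there
Lemma~6 fails: every polynomial of degree~$s$ with coefficients $\pm1$ has
measure at most $\sqrt{s+1}$.

\vspace*{1ex}

\textbf{Several modes.}
Over a finite field we used (\ref{gap}) to outweigh the $q^{(1+\delta)s}$
unbalanced words permitted by Lemma~9.  This is not possible when $\mu$ is
uniform on a proper subset $D$ of~$k$, such as $\{0,1\}\subset\Z/3\Z$.
Suppose that $q$ is prime and that $n/m$ is bounded and large in terms
of~$q$.  Is $\#(H_m\cap D^{n+1})=(\#D)^{m+o(m)}$, as it is over~$\Q$?  This
would be a function field analogue of the structured regime predicted
in~\cite{BD}.

\vspace*{1ex}

\textbf{Other distributions.}
We expect a version of Thm.~1 for every finitely supported distribution on
the complex numbers.  The constant $\gamma$ should then take account of all
rotations that preserve the support.  For distributions with infinite
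support, a substitute for the height bound of Lemma~5 would be needed.

\end{document}
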